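\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\n}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\F}{\mathsf F}
\newcommand{\Z}{\mathsf Z}
\newcommand{\CC}{\mathsf C}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\mint}{\int_\Omega}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{Global weak solutions for a model of martensitic transformations with the nonlinear energy balance}
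\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional system proposed by Della Porta for thermally induced martensitic transformations. It has a multi-well energy, constant specific heat and no viscosity, and solutions were known to exist only after linearising the energy balance. We prove that the original system has global weak solutions for initial data of any size, provided the ratio $\Lambda$ between the oscillation of the transformation entropy and the specific heat is less than one. The momentum balance holds with no defect measure; the balances of energy and entropy hold as inequalities. The main step is to deduce from the entropy inequality that the temperature lies in $L^q$ for $q<5/(3+2\Lambda)$. An example shows that no such estimate with $q>1$ holds for large $\Lambda$. We also prove weak-strong uniqueness, recover the linearised model as a limit, and show that the phases separate when the elastic constants tend to infinity.
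\end{abstract}

\section{Introduction}

When a shape-memory alloy is cooled through its transformation temperature $\theta_T$, its lattice changes from austenite to martensite and latent heat is released. This heat changes the force driving the transformation, so a dynamical model has to couple nonlinear elasticity with heat conduction.

Della Porta \cite{DP} derived such a model, system \eqref{full} below, for alloys with very low hysteresis. Its energy balance contains the term $\theta\,\partial_t\eta_1(\nabla\y)$, where $\theta$ is the temperature, $\y$ the deformation and $\eta_1$ the transformation entropy. In \cite{DP} the factor $\theta$ is formally replaced by $\theta_T$, and the main result \cite[Thm.~4.1]{DP} is the existence of weak solutions to the system linearised in this way. The replacement changes the energy estimate: it bounds $\theta$ in $L^2$, whereas the true energy bounds it only in $L^1$. As the stress is linear in $\theta$, the latter bound allows the stress to concentrate along approximating sequences.

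This obstacle is common to thermoelastic models with constant specific heat. In one dimension, global solutions of the corresponding shape-memory model go back to Sprekels and Zheng \cite{SZ}. The three-dimensional theories in \cite{ABFS,MR,YPZ} rely on viscosity, and the system in \cite{MG} contains an additional inertial term controlling the strain rate. The closest results known to us concern linear elastic response. Cie\'slak, Muha and Trifunovi\'c \cite{CMT} constructed global solutions without viscosity, satisfying energy and entropy inequalities. For constant specific heat their momentum balance contains a defect measure, and they raise the uniform integrability of $\theta$ as an open problem. Winkler \cite{Win} treats the viscous system. He removes the defect measure in two dimensions, and in three dimensions if the specific heat tends to infinity with $\theta$.

In this paper we prove global existence for the model of \cite{DP} without the linearisation (Theorem \ref{main}). Specific heat and conductivity are constant, nothing is added to the equations, and there is no defect measure in the momentum balance. We do not know of an earlier three-dimensional result for large data with these features. The price is a restriction on the material: $\eta_1$ must be Lipschitz, with oscillation smaller than the specific heat. This is a mild condition for a phase transformation (Remark \ref{size}), but it excludes the unbounded coupling of \cite{CMT,Win}. As in those papers, energy and entropy satisfy inequalities. We do not know whether equality holds, nor whether the theorem is true without the restriction.

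The paper is organised as follows. Sections \ref{prel} and \ref{hyp} contain the model, the hypotheses and the notion of solution. In Section \ref{temp} we prove the estimate for the temperature, which is the main new ingredient, and show that it fails when the oscillation of the entropy is large. Existence and weak-strong uniqueness are proved in Section \ref{exist}. In Section \ref{limits} we justify the linearisation made in \cite{DP}, recovering the existence of solutions proved there, and we prove that the phases separate in the limit of large elastic constants. This is the first of the moving mask properties conjectured in \cite[Section 6]{DP}.

\section{Preliminaries}\label{prel}

\subsection{The model}
The body occupies a bounded, connected, smooth domain $\Omega\subset\R^3$ with outer normal $\n$, and has unit density. Its free-energy density is
\[
W(\nabla\y)-\theta\eta_1(\nabla\y)+\gamma\theta\Bigl(1-\log\frac\theta{\theta_T}\Bigr)+\frac1{2k}|\D\y|^2 .
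\]
Here $\gamma>0$ is the specific heat, $k>0$, and $\D$ is either $\Delta$ or $\nabla^2$; both choices are proposed in \cite{DP}. A prime denotes differentiation with respect to the deformation gradient $\F$. The balances of momentum and energy are
\begin{equation}\label{full}
\begin{cases}
\ddot\y-\Div\bigl(W'(\nabla\y)-\theta\eta_1'(\nabla\y)\bigr)+\frac1k\Delta^2\y=\mathbf 0,\\[2pt]
\gamma\dot\theta-\Div(\CC\nabla\theta)+\theta\,\partial_t\eta_1(\nabla\y)=0,
\end{cases}
\end{equation}
with $\CC$ a constant, symmetric, positive definite matrix. As in \cite{DP}, the boundary is free of loads, so that $\y$ satisfies the natural boundary conditions. We prescribe a time-independent temperature $\theta_B$ on a relatively open set $\partial\Omega_D\subset\partial\Omega$, possibly empty, and $\CC\nabla\theta\cdot\n=0$ elsewhere. The initial values of $\y,\dot\y,\theta$ are $\y_a,\y_b,\theta_0$.

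In the application $W=k\phi_2+\bar\phi_1$, where $\phi_2\ge0$ vanishes exactly on the austenite well $SO(3)$ and on $K$, a finite union of further wells $SO(3)\mathsf U_i$ with $\mathsf U_i$ symmetric and positive definite. Moreover $\eta_1=0$ on $SO(3)$ and $\eta_1=-\alpha/\theta_T$ on $K$, where $\alpha$ is the latent heat. Our proofs use this structure only in Section \ref{stiff}.

\subsection{Notation}
We write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and omit the differentials in most integrals. Constants $c$ may change from line to line. The space $H^1_D$ consists of the functions in $H^1(\Omega)$ with zero trace on $\partial\Omega_D$, and
\[
\TT=\bigl\{\varphi\colon \varphi,\dot\varphi\in L^\infty(Q_T)\text{ and }\varphi\in L^2(0,T;H^1_D)\text{ for every }T\bigr\}.
\]
For $p\ge2$ let $X=\{\y\in W^{1,p}(\Omega;\R^3)\colon\D\y\in L^2\}$. Bounded sets of $X$ are bounded in $H^2_{loc}(\Omega)$ by interior elliptic regularity. Hence, by Vitali's theorem, $X$ embeds compactly in $W^{1,\bar q}$ for $\bar q<p$. A partition of unity, translation, mollification and the Weierstrass theorem show that polynomials are dense in $X$ and in $X\cap C^1(\bar\Omega;\R^3)$.

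\section{Hypotheses and weak solutions}\label{hyp}

We make the following assumptions.
\begin{itemize}
\item[(H1)] $W\in C^2(\R^{3\times3})$ and, for some $p\ge2$, $0\le r<p$ and $c_0>0$,
\[
c_0|\F|^p-c\le W(\F)\le c(1+|\F|^p),\qquad|W'(\F)|\le c(1+|\F|^r).
\]
\item[(H2)] $\eta_1\in C^2(\R^{3\times3})$, $\eta_1'$ is bounded, and
$\Lambda:=\gamma^{-1}(\sup\eta_1-\inf\eta_1)<1$.
\item[(H3)] $\y_a\in X$, $\y_b\in L^2$, $\theta_0>0$ and $\theta_0,\log\theta_0\in L^1(\Omega)$. The function $\theta_B\in H^1(\Omega)$ lies between two positive constants.
\end{itemize}

\begin{remark}\label{size}
All the energies of \cite{DP} satisfy (H1). Its simplest admissible coupling is $\bar\phi_1=\theta_T\eta_1=-\alpha f$, where $0\le f\le1$ is a cutoff equal to $1$ on $K$ and to $0$ on $SO(3)$. Then (H2) reads $\alpha<\gamma\theta_T$. An adiabatic transformation multiplies the absolute temperature by $e^\Lambda$, so starting from $240\,$K the hypothesis allows the latent heat to warm the sample by $400\,$K.
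\end{remark}

Replacing $\theta,\eta_1,\CC$ by $\gamma\theta,\eta_1/\gamma,\CC/\gamma$, we assume from now on that $\gamma=1$. We set
\[
u=\log\theta,\qquad s=u+\eta_1(\nabla\y),\qquad
\mathcal E=\mint\Bigl(\frac12|\dot\y|^2+\frac1{2k}|\D\y|^2+W(\nabla\y)+\theta\Bigr).
\]
Divided by $\theta$, the second equation in \eqref{full} is the entropy balance $\dot s-\Div(\CC\nabla u)=\CC\nabla u\cdot\nabla u$. The next definition adapts the formulation of Feireisl and Novotn\'y \cite{FN}, in the version for prescribed boundary temperature due to Chaudhuri and Feireisl \cite{CF}.

\begin{definition}\label{def}
A pair $(\y,\theta)$ on $\Omega\times(0,\infty)$, with $\theta>0$ a.e., is a \emph{weak solution} if:
\begin{itemize}
\item[(i)] $\y(0)=\y_a$ and, for every $T$,
\begin{gather*}
\y\in L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2),\\
\theta,u\in L^\infty(0,T;L^1),\qquad u-\log\theta_B\in L^2(0,T;H^1_D);
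\end{gather*}
\item[(ii)] for every $\bpsi\in X\cap C^1(\bar\Omega;\R^3)$ and a.e.\ $t$,
\begin{equation}\label{mom}
\mint(\dot\y(t)-\y_b)\cdot\bpsi+\int_{Q_t}\Bigl(\frac1k\D\y\cdot\D\bpsi+\bigl(W'(\nabla\y)-\theta\eta_1'(\nabla\y)\bigr):\nabla\bpsi\Bigr)=0;
\end{equation}
\item[(iii)] for every non-negative $\vt\in\theta_B+\TT$ and a.e.\ $t$,
\begin{equation}\label{bal}
\mathcal B_t(\vt):=\Bigl[\mathcal E-\mint\vt s\Bigr]_0^t+\int_{Q_t}\bigl(\dot\vt s+\vt\,\CC\nabla u\cdot\nabla u-\CC\nabla u\cdot\nabla\vt\bigr)\le0,
\end{equation}
where the values at time $0$ are computed from the initial data.
\end{itemize}
\end{definition}

The choice $\vt=\theta_B$ gives the energy inequality. Since $\theta+|u|\le c(1+|\theta-\theta_Bu|)$, $\theta-\theta_Bu$ is bounded below and $\eta_1$ is bounded, it implies by Young's inequality that
\begin{equation}\label{apriori}
\Bigl(\|\dot\y\|_2^2+\frac1k\|\D\y\|_2^2+\mint W(\nabla\y)+\|\theta\|_1+\|u\|_1\Bigr)(t)+\int_{Q_t}|\nabla u|^2\le c_T
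\end{equation}
for a.e.\ $t<T$. Taking $\vt=\theta_B+j\varphi$ and letting $j\to\infty$ gives the entropy inequality
\begin{equation}\label{ent}
\int_0^\infty\!\!\mint\bigl((u+h)\dot\varphi+\varphi\,\CC\nabla u\cdot\nabla u-\CC\nabla u\cdot\nabla\varphi\bigr)\le0,
\end{equation}
with $h=\eta_1(\nabla\y)$, for all non-negative $\varphi\in\TT$ vanishing at $t=0$ and for large $t$.

\section{Integrability of the temperature}\label{temp}

In this section $h$ is any bounded measurable function. Formally, \eqref{ent} says that $\theta$ is a supersolution of a heat equation with potential $\dot h$, and we have no bound on $\dot h$ as a function. We test \eqref{ent} with the heat potential of a superlevel set of $\theta$, and move the time derivative onto that potential. Duality is a familiar tool for viscous Hamilton--Jacobi equations such as the one for $\log\theta$; see \cite{Ev,GT}. Here the term containing $h$ diverges logarithmically, and the constant in front of the logarithm determines the admissible range of $\Lambda$.

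\subsection{The time derivative of the heat kernel}
Let $A$ be the self-adjoint operator on $L^2(\Omega)$ associated with the form $\mint\nabla v\cdot\nabla w$ on $H^1_D$, and let $P_t=e^{-tA}$. Fix $\x_0\in\Omega$. We denote by $g(\x,t)$ the kernel of $P_t$ with pole $\x_0$, and by $g^N$ the Neumann kernel. The maximum principle and the Gaussian bound for the Neumann problem \cite[Thm.~3.2.9]{Dav} give
\begin{equation}\label{gauss}
0\le g\le g^N\le c\max\{1,t^{-3/2}\}\,e^{-|\x-\x_0|^2/6t},\qquad\mint g^N=1.
\end{equation}

\begin{lemma}\label{kernel}
For every $T\ge1$ there is $c_T$, independent of $\x_0$, such that
\[
\int_\tau^T\|\dot g(t)\|_1\,dt\le\frac43\log\frac1\tau+c_T\qquad\text{for all }\tau\in(0,1].
\]
\end{lemma}

\begin{proof}
We use energy estimates with a Gaussian weight, as in \cite{Gri}, keeping track of the constants. For $t\le1$ let $G=(4\pi t)^{-3/2}e^{-|\x-\x_0|^2/4t}$ and
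\[
a=\mint G,\qquad I_0=\mint\frac{g^2}G,\qquad I_1=\mint\frac{|\nabla g|^2}G,\qquad I_2=\mint\frac{\dot g^2}G.
\]
Then $c^{-1}\le a\le1$ and $\|\dot g\|_1^2\le aI_2$, and $I_0\le c$ by \eqref{gauss}.

\emph{Step 1.} We claim that
\begin{equation}\label{98}
\limsup_{t\to0}\ \sup_{\x_0\in\Omega}\ aI_0\le\frac98.
\end{equation}
Let $d$ be the distance from $\x_0$ to $\partial\Omega$, and let $d_0>0$ be small, depending on $\Omega$. If $d\le d_0$, choose coordinates in which the nearest boundary point is the origin and $\x_0=d\mathbf e_3$. Set $H=(1+e^{-dx_3/t})G$, the sum of the Gaussians centred at $\x_0$ and at $-d\mathbf e_3\notin\bar\Omega$. As $\Omega$ is smooth, $x_3\ge-c|\x|^2$ in $\Omega$ and $|x_3|+|\x\cdot\n|\le c|\x|^2$ on $\partial\Omega$. Therefore, on $\partial\Omega$,
\[
2t|\partial_\n H|=\Bigl|\x\cdot\n-dn_3\tanh\frac{dx_3}{2t}\Bigr|H
\le c|\x|^2\Bigl(1+\frac{d^2}t\Bigr)t^{-3/2}e^{-|\x|^2/8t-d^2/4t},
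\]
and so $\int_{\partial\Omega}|\partial_\n H|\le ct^{-1/2}$. If $d>d_0$, the last bound holds with $H=G$. In both cases $g^N-H$ solves the heat equation with zero initial datum and Neumann datum $-\partial_\n H$. Duhamel's formula gives $\|g^N-H\|_1\le c\sqrt t$.

Fix $R>0$ and let $B=\{\x\in\Omega\colon|\x-\x_0|\le R\sqrt t\}$. On $B$ we have $g^N\le c_RG$ and $G\le H\le(2+c_R\sqrt t)G$. Indeed, $H\le2G$ unless $x_3<0$, and in that case $d,|\x|\le R\sqrt t$, whence $-dx_3/t\le cR^3\sqrt t$. It follows that $(H-G)(H-2G)\le c_R\sqrt t\,G^2$ on $B$, and thus
\[
\int_B\frac{(g^N)^2}G\le\int_B\frac{H^2}G+c_R\sqrt t\le\int_B(3H-2G)+c_R\sqrt t\le3-2\int_BG+c_R\sqrt t.
\]
By \eqref{gauss}, the integrals of $G$ and $(g^N)^2/G$ over $\Omega\setminus B$ tend to zero as $R\to\infty$, uniformly in $t$ and $\x_0$. Hence $I_0\le3-2a+o(1)$ as $t\to0$, uniformly in $\x_0$. Since $a(3-2a)\le9/8$, this proves \eqref{98}.

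\emph{Step 2.} Let $\bb=(\x-\x_0)/2t$, so that $\nabla(1/G)=\bb/G$ and $\partial_t(1/G)=(\frac3{2t}-|\bb|^2)/G$. Testing $\dot g+Ag=0$ with $g/G$ and with $\dot g/G$, both of which lie in $H^1_D$, we obtain
\begin{equation}\label{tests}
I_1=-\mint\frac{(\dot g+\bb\cdot\nabla g)g}G,\qquad
\mint\frac{\nabla g\cdot\nabla\dot g}G=-\mint\frac{(\dot g+\bb\cdot\nabla g)\dot g}G.
\end{equation}
Differentiating $I_0$ and $I_1$ and completing the squares yields
\[
\dot I_0+I_1\le\frac3{2t}I_0,\qquad
\dot I_1+I_2\le\frac3{2t}I_1-\mint\frac{(\dot g+\bb\cdot\nabla g)^2}G.
\]
By the first identity in \eqref{tests}, the last integral is at least $2\mu I_1-\mu^2I_0$ for every $\mu\in\R$. The exterior ball condition gives $-(\x-\x_0)\cdot\n\le c|\x-\x_0|^2$ on $\partial\Omega$, so
$\dot a=-\int_{\partial\Omega}G\,\bb\cdot\n\le2c_1t^{-1/2}a$ for some $c_1$. Choosing $\mu=(\frac54+c_1\sqrt t)/t$, we find
\[
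\frac d{dt}(taI_1)+taI_2\le\Bigl(\frac54+c_1\sqrt t\Bigr)^2\frac{aI_0}t.
\]
Since $\frac{25}{16}\cdot\frac98<\frac{16}9$, by \eqref{98} the right-hand side is at most $16/(9t)$ for $t\le t_0$, with $t_0$ independent of $\x_0$.

\emph{Step 3.} Let $\tau\le t_0$. The inequality for $\dot I_0$ gives $\int_{\tau/2}^\tau I_1\le c$, so $\tau'I_1(\tau')\le c$ for some $\tau'\in[\tau/2,\tau]$. Integrating from $\tau'$ to $t_0$, we get
\[
\int_\tau^{t_0}t\|\dot g\|_1^2\,dt\le\frac{16}9\log\frac1\tau+c.
\]
The result follows because $\|\dot g\|_1\le\frac38t\|\dot g\|_1^2+\frac2{3t}$, while $\|\dot g(t)\|_2\le c\|g(t_0/2)\|_2\le c$ for $t\ge t_0$.
\end{proof}

\subsection{The estimate}

\begin{proposition}\label{key}
Let $\theta_B$ be as in (H3), and let $h$ take values in an interval of length $\Lambda\ge0$. Let $\theta=e^u$ satisfy $u-\log\theta_B\in L^2(0,T+2;H^1_D)$ and
\[
\|\theta\|_{L^\infty(0,T+2;L^1)}+\|\nabla u\|_{L^2(Q_{T+2})}\le M.
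\]
Assume that \eqref{ent} holds for all non-negative $\varphi\in\TT$ vanishing at $t=0$ and for $t\ge T+2$. Then
\begin{equation}\label{weakLq}
\bigl|\{(\x,t)\in Q_T\colon\theta>\lambda\}\bigr|\le c\,\lambda^{-5/(3+2\Lambda)}\qquad\text{for all }\lambda>0,
\end{equation}
where $c$ depends only on $\Omega,\partial\Omega_D,\CC,\theta_B,T,M$ and $\Lambda$.
\end{proposition}

\begin{proof}
After a linear change of the space variable, $\CC$ is the identity. Adding a constant to $h$ does not affect \eqref{ent}, so we assume $|h|\le\Lambda/2$. Let $u_B\in\log\theta_B+H^1_D$ satisfy $\mint\nabla u_B\cdot\nabla\omega=0$ for all $\omega\in H^1_D$, with $u_B=0$ if $\partial\Omega_D$ is empty. It is bounded by the maximum principle. Set $v=u-u_B$.

It suffices to consider $\lambda\ge\max\{1,MT\}$. Let $E$ be the set in \eqref{weakLq} and $\tau=|E|$, which we may suppose positive. Then $\tau\le MT/\lambda\le1$. Define
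\[
\rho=\frac{\chi_E}\tau,\qquad m(t)=\int_0^tP_{\tau+t-t'}\rho(t')\,dt'.
\]
Thus $m\ge0$, $m(0)=0$ and $\dot m+Am=P_\tau\rho$. The functions $m$ and $Am$ are bounded, because $AP_{\tau/2}$ is bounded on $L^2$ and $P_{\tau/2}$ maps $L^2$ into $L^\infty$. We may therefore take $\varphi=\zeta m$ in \eqref{ent}, with $\zeta(t)=\min\{1,(T+2-t)^+\}$. In the term containing $\dot\varphi$ we can replace $u$ by $v$, as $u_B$ does not depend on time. Using $\mint vAm=\mint\nabla u\cdot\nabla m$ and $\int_{Q_T}P_\tau\rho\le1$, we obtain
\begin{equation}\label{dual}
\begin{split}
\int_{Q_T}vP_\tau\rho\le{}&\int_{Q_{T+2}}\zeta\bigl(2\nabla u\cdot\nabla m-m|\nabla u|^2\bigr)+\frac\Lambda2\int_{Q_{T+2}}|Am|\\
&+\frac\Lambda2+\int_{T+1}^{T+2}\!\!\mint m(v+h).
\end{split}
\end{equation}
We estimate the terms in turn.

The spectral theorem gives $\|v-P_\tau v\|_2\le\sqrt\tau\|\nabla v\|_2$, and $\|\rho\|_{L^2(Q_T)}=\tau^{-1/2}$. Hence
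\[
\int_{Q_T}vP_\tau\rho\ge\int_{Q_T}v\rho-\|\nabla v\|_{L^2(Q_T)}\ge\log\lambda-c.
\]

Next, $2\nabla u\cdot\nabla m-m|\nabla u|^2\le|\nabla u|^2+|\nabla m|^2/(1+m)$. Testing the equation for $m$ with $\log(1+m)\in H^1_D$ gives
\[
\int_{Q_{T+2}}\frac{|\nabla m|^2}{1+m}\le\int_{Q_T}\log(1+m)\,P_\tau\rho\le\log(1+\sup m).
\]
Almost every time slice of $E$ has measure at most $M/\lambda$. By \eqref{gauss},
\[
\sup m\le\frac1\tau\int_0^\infty\min\{1,c\lambda^{-1}t^{-3/2}\}\,dt\le c\,\tau^{-1}\lambda^{-2/3}.
\]
As $\tau\lambda^{2/3}\le MT$, the first term on the right of \eqref{dual} is at most $\log\frac1\tau-\frac23\log\lambda+c$.

Since $\rho$ is a probability density on $Q_T$, Fubini's theorem and Lemma \ref{kernel} give
\[
\int_{Q_{T+2}}|Am|\le\sup_{\x_0}\int_\tau^{T+3}\|\dot g(t)\|_1\,dt\le\frac43\log\frac1\tau+c.
\]
Finally, $m\le c$ for $t\ge T+1$ by \eqref{gauss}, and $v+h\le\theta+c$. So the last term in \eqref{dual} is at most $c$. Altogether,
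\[
\frac53\log\lambda\le\Bigl(1+\frac{2\Lambda}3\Bigr)\log\frac1\tau+c,
\]
which is \eqref{weakLq}.
\end{proof}

For $\Lambda=0$ we recover the exponent $5/3$ of the heat kernel. The exponent exceeds one precisely when $\Lambda<1$, and this gives compactness.

\begin{lemma}\label{compact}
Let $(\theta_n,h_n)$ satisfy the hypotheses of Proposition \ref{key} with the same $M$ and the same $\Lambda<1$. Suppose that $u_n=\log\theta_n$ is bounded in $L^\infty(0,T;L^1)$ and that $h_n$ converges in $L^1(Q_T)$. Then, along a subsequence, $u_n\to u$ strongly in $L^1(Q_T)$ and weakly in $L^2(0,T;H^1)$, and $\theta_n\to e^u$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
Let $0\le\omega\in C^\infty_c(\Omega)$. By \eqref{ent}, the functions
\[
t\mapsto\mint(u_n+h_n)(t)\,\omega+\int_{Q_t}\CC\nabla u_n\cdot\nabla\omega
\]
are non-decreasing outside a null set. They are uniformly bounded, hence precompact in $L^1(0,T)$. The second term is precompact by the Arzel\`a--Ascoli theorem, so $\mint u_n\omega$ is precompact too. By Rellich's theorem, for every $\delta>0$ there are finitely many such $\omega_j$ with $\|w\|_1\le\delta\|w\|_{H^1}+\sum_j|\mint w\omega_j|$ for all $w\in H^1(\Omega)$. Therefore $u_n$ is precompact in $L^1(Q_T)$. By \eqref{weakLq} the $\theta_n$ are uniformly integrable, and Vitali's theorem applies.
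\end{proof}

Some bound on $\Lambda$ is necessary here.

\begin{proposition}\label{counter}
Let $\CC$ be the identity, $\theta_B=1$, $T=1$ and $\Lambda=20$. There are pairs $(\theta_N,h_N)$ satisfying the hypotheses of Proposition \ref{key} with the same $M$, such that $\theta_N\ge1$ and the $\theta_N$ are not uniformly integrable on $Q_1$.
\end{proposition}

\begin{proof}
Let $U=t^{-5}e^{-2\xi}$, where $\xi=|\x|/\sqrt t$. Then $\Delta U-\dot U=f(\xi)U/t$ with $f(\xi)=9-\xi-4/\xi$. The function $f$ is positive only between $(9\pm\sqrt{65})/2$, and for $\x\neq\mathbf 0$
\begin{equation}\label{20}
\int_0^\infty f^+(\xi)\frac{dt}t=36\log\frac{9+\sqrt{65}}4-4\sqrt{65}<19.98.
\end{equation}
Choose $\x_1,\dots,\x_N$ in a fixed ball compactly contained in $\Omega$, at mutual distances at least $c^{-1}N^{-1/3}$. Let $\omega\in C_c^\infty(\Omega;[0,1])$ equal $1$ near the closed ball. With $t_i=(i-1)/N$, set $U_i=N^{-7/2}U(\x-\x_i,t-t_i)$ for $t\ge i/N$ and $U_i=0$ before. Define
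\[
\theta_N=1+\omega\sum_{i=1}^NU_i,\qquad h_N=\int_0^t\Bigl(\frac{\Delta\theta_N-\dot\theta_N}{\theta_N}\Bigr)^+dt',
\]
where $\dot\theta_N$ is the pointwise derivative. All jumps of $\theta_N$ in time are upward, so \eqref{ent} holds. The terms containing derivatives of $\omega$ are uniformly $O(N^{-5/2})$.

At a given $\x$, the nearest $\x_i$ contributes less than $19.98$ to $h_N$, by \eqref{20}. Any other $\x_i$ contributes at most $cN^{-7/2}|\x-\x_i|^{-10}$, since this bounds $U_i$ wherever the corresponding $f$ is positive. These contributions sum to $O(N^{-1/6})$. Thus $0\le h_N\le20$ on $Q_3$ for large $N$.

Since $|\nabla U|=2U/\sqrt t$, Jensen's inequality and a parabolic rescaling by $N^{-7/20}$ give
\[
\int_{Q_3}|\nabla\log\theta_N|^2\le c\sum_i\int_{t_i}^\infty\!\!\int_{\R^3}\frac{\min\{1,U_i\}}{t-t_i}+o(1)\le cN\cdot N^{-21/20}+o(1).
\]
Hence $\theta_N\to1$ in measure. On the other hand $\int_{\R^3}U_i=\pi(N(t-t_i))^{-7/2}$ for $t\ge i/N$. So $\|\theta_N(t)-1\|_1$ is uniformly bounded, and it is bounded away from zero for $1/N<t<1$ and large $N$.
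\end{proof}

\section{Existence of weak solutions}\label{exist}

\subsection{Statement and proof of the main result}

\begin{theorem}\label{main}
Under (H1)--(H3), system \eqref{full} has a weak solution on $\Omega\times(0,\infty)$. Every weak solution satisfies \eqref{apriori} and
\[
\theta\in L^q(Q_T)\qquad\text{for all }T>0\text{ and }1\le q<\frac5{3+2\Lambda}.
\]
Moreover, $\theta(t)\to\theta_0$ in $L^1(\Omega)$ as $t\to0$ outside a null set.
\end{theorem}

\begin{proof}
As in \cite{CMT}, we discretise only the momentum balance, so that the approximations obey the laws of thermodynamics exactly.

\emph{Step 1: approximate solutions.} Let $X_n$ be the space of polynomial maps of degree at most $n$. Choose $\y_{a,n},\y_{b,n}\in X_n$ converging to $\y_a$ in $X$ and to $\y_b$ in $L^2$, and let $\theta_{0,n}$ be the truncation of $\theta_0$ to $[1/n,n]$. We seek $\y_n$ with values in $X_n$ satisfying \eqref{mom} for $\bpsi\in X_n$, and $\theta_n\in\theta_B+L^2(0,T;H^1_D)$ satisfying
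\begin{equation}\label{heat}
\langle\dot\theta_n,\omega\rangle+\mint\bigl(\CC\nabla\theta_n\cdot\nabla\omega+b_n\theta_n\omega\bigr)=0\quad\text{for all }\omega\in H^1_D,
\end{equation}
where $b_n=\partial_t\eta_1(\nabla\y_n)$, with these initial data.

For a given $\y_n\in C^1([0,T];X_n)$ the coefficient $b_n$ is bounded, say by $\beta$. The linear problem \eqref{heat} then has a unique solution, and by the maximum principle
\begin{equation}\label{maxp}
c_n^{-1}e^{-\beta t}\le\theta_n\le c_ne^{\beta t}.
\end{equation}
The $L^2$ estimate for the difference of two solutions shows that $b_n\mapsto\theta_n$ is Lipschitz from bounded sets of $L^\infty(Q_T)$ into $C([0,T];L^2)$. The equation for $\y_n$ is an ordinary differential equation whose right-hand side is locally Lipschitz in $(\y_n,\theta_n)\in X_n\times L^2$. The contraction principle therefore gives a local solution, which can be continued as long as $\y_n$ and $\dot\y_n$ stay bounded in $X_n$.

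\emph{Step 2: bounds.} Let $\vt\in\theta_B+\TT$. By \eqref{maxp} we may test \eqref{heat} with $1-\vt/\theta_n\in L^2(0,T;H^1_D)$; the chain rule is justified by mollifying $\theta_n$ in time. With $u_n=\log\theta_n$ this gives
\[
\frac d{dt}\mint(\theta_n-\vt u_n)+\mint\bigl(\dot\vt u_n+\vt\,\CC\nabla u_n\cdot\nabla u_n-\CC\nabla u_n\cdot\nabla\vt+(\theta_n-\vt)b_n\bigr)=0.
\]
Testing the momentum balance with $\dot\y_n$ gives
\begin{equation}\label{mech}
\frac d{dt}\mint\Bigl(\frac12|\dot\y_n|^2+\frac1{2k}|\D\y_n|^2+W(\nabla\y_n)\Bigr)=\mint\theta_nb_n.
\end{equation}
Adding and integrating, we see that $(\y_n,\theta_n)$ satisfies \eqref{bal} with equality. The initial energies converge, and $\log\theta_{0,n}\to\log\theta_0$ in $L^1$. Hence \eqref{apriori} holds uniformly in $n$, the approximate solutions are global, and they satisfy \eqref{ent} with $h_n=\eta_1(\nabla\y_n)$.

\emph{Step 3: the limit.} By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, for every $T$ and $\bar q<p$,
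\begin{equation}\label{convy}
\y_n\to\y\quad\text{in }C([0,T];W^{1,\bar q})\text{ and weakly$*$ in }L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2).
\end{equation}
In particular $h_n\to\eta_1(\nabla\y)$ in $C([0,T];L^1)$. By Lemma \ref{compact} we may assume that $u_n\to u$ and $\theta_n\to\theta=e^u$, both in $L^1(Q_T)$ and in $L^1(\Omega)$ for a.e.\ $t$, and that $u_n\rightharpoonup u$ in $L^2(0,T;H^1)$. This gives (i).

Since $r<p$ and $\eta_1'$ is bounded,
\[
W'(\nabla\y_n)-\theta_n\eta_1'(\nabla\y_n)\to W'(\nabla\y)-\theta\eta_1'(\nabla\y)\qquad\text{in }L^1(Q_T).
\]
Thus $\mint\dot\y_n(t)\cdot\bpsi$ converges for every $t$ and every polynomial $\bpsi$. It follows that $\dot\y_n(t)\rightharpoonup\dot\y(t)$ in $L^2$ for a.e.\ $t$, and (ii) follows by density.

In \eqref{bal}, the three quadratic terms are weakly lower semicontinuous when $\vt\ge0$. Fatou's lemma applies to $W(\nabla\y_n(t))$, and all other terms converge for a.e.\ $t$. This proves (iii).

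\emph{Step 4: properties of weak solutions.} We derived \eqref{apriori} and \eqref{ent} in Section \ref{hyp}, and Proposition \ref{key} gives $\theta\in L^q(Q_T)$. As $t\to0$ outside a null set, $\y(t)\rightharpoonup\y_a$ in $X$ and $\dot\y(t)\rightharpoonup\y_b$ in $L^2$, and the mechanical energy is lower semicontinuous under this convergence. Set
\begin{equation}\label{Phi}
\Phi(\theta,\vt):=\theta-\vt-\vt\log(\theta/\vt)\ge(\sqrt\theta-\sqrt\vt)^2.
\end{equation}
For time-independent $\vt\in\theta_B+H^1_D$ lying between positive constants, \eqref{bal} gives
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\bigl\|\sqrt{\theta(t)}-\sqrt\vt\bigr\|_2^2\le\mint\Phi(\theta_0,\vt).
\]
The right-hand side can be made arbitrarily small by letting $\vt$ approximate a truncation of $\theta_0$. By \eqref{Phi}, $\sqrt{\theta(t)}\to\sqrt{\theta_0}$ in $L^2$.
\end{proof}

\begin{remark}
The functions in Proposition \ref{counter} are not claimed to come from solutions of \eqref{full}. They show that an existence proof for all $\Lambda$ would need more information than Proposition \ref{key} uses. We do not expect the threshold $\Lambda=1$ to be optimal.
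\end{remark}

\subsection{Regular solutions}
The next result shows that Definition \ref{def} loses no information when a regular solution exists. The second part uses the relative entropy method \cite{Daf,CMT}.

\begin{proposition}\label{ws}
Assume (H1)--(H3). Let $(\z,\vt)$ be a weak solution such that $\vt\in\theta_B+\TT$ and, for every $T$, $\z\in C^3(\bar Q_T)$ and $\inf_{Q_T}\vt>0$. Then $\vt$ solves the second equation of \eqref{full} in the sense of \eqref{heat}. If moreover $\D=\nabla^2$ and $W,\eta_1\in C^3$, there is no other weak solution with the same data.
\end{proposition}

\begin{proof}
The pair $(\z,\vt)$ satisfies \eqref{mech}, and so its functional $\mathcal B_t$ vanishes at $\vt$. This functional is affine, and it is non-positive at $\vt\pm\delta\varphi$ for $\varphi\in\TT$ and small $\delta$. Hence its linear part vanishes. The choice $\varphi=\vt\omega$ with $\omega\in H^1_D\cap L^\infty$ gives \eqref{heat}, which extends to $H^1_D$ by density.

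Let $(\y,\theta)$ be a weak solution with the same data. Put $\w=\y-\z$, $\F=\nabla\y$, $\Z=\nabla\z$, $v=\log(\theta/\vt)$, $\Phi=\Phi(\theta,\vt)$ and $\Psi=W-\vt\eta_1$. Write $f(\F|\Z)=f(\F)-f(\Z)-f'(\Z)(\F-\Z)$ and
\[
\mathcal R=\mint\Bigl(\frac12|\dot\w|^2+\frac1{2k}|\nabla^2\w|^2+\Psi(\F|\Z)+\Phi\Bigr).
\]
The equation for $\z$, tested with $\w$, shows that $\mathcal R=J-Y$. Here $J$ is the value of $\mathcal E-\mint\vt s$ for $(\y,\theta)$ minus its value for $(\z,\vt)$, and $Y=\mint(\dot\z\cdot\dot\w-\ddot\z\cdot\w)$. From \eqref{bal} and the equation for $\vt$, tested with $v\in L^2(0,T;H^1_D)$, we get
\[
J(t)\le\int_{Q_t}\Bigl(\vt v\,\eta_1'(\Z):\dot\Z-\dot\vt\bigl(\eta_1(\F)-\eta_1(\Z)\bigr)\Bigr).
\]
Testing the difference of the momentum balances with $\dot\z$, and the time derivative of the one for $\z$ with $\w$, we get
\[
Y(t)=\int_{Q_t}\Bigl(\bigl((\theta-\vt)\eta_1'(\F)-\Psi'(\F|\Z)\bigr):\dot\Z-\dot\vt\,\eta_1'(\Z):\nabla\w\Bigr).
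\]
Since $\vt v=\theta-\vt-\Phi$, it follows that
\[
\mathcal R(t)\le\int_{Q_t}\Bigl(\bigl(\Psi'(\F|\Z)-\Phi\eta_1'(\Z)-(\theta-\vt)(\eta_1'(\F)-\eta_1'(\Z))\bigr):\dot\Z-\dot\vt\,\eta_1(\F|\Z)\Bigr).
\]
On $Q_T$ we have $|\theta-\vt|\le c(\Phi+\sqrt\Phi)$ by \eqref{Phi}, and $|\eta_1'(\F)-\eta_1'(\Z)|\le c\min\{1,|\nabla\w|\}$. As $\Z$ is bounded, (H1) and (H2) give
\[
|\Psi'(\F|\Z)|+|\eta_1(\F|\Z)|\le c(|\nabla\w|^2+|\nabla\w|^p),\qquad
\Psi(\F|\Z)\ge c^{-1}|\nabla\w|^p-c|\nabla\w|^2.
\]
Thus $\mathcal N=\mint(|\dot\w|^2+|\nabla^2\w|^2+|\nabla\w|^2+|\nabla\w|^p+\Phi)$ satisfies $\mathcal N(t)\le c\|\nabla\w(t)\|_2^2+c\int_0^t\mathcal N$. Finally $\|\nabla\w\|_2^2\le\delta\|\nabla^2\w\|_2^2+c_\delta\|\w\|_2^2$ and $\|\w(t)\|_2^2\le T\int_0^t\mathcal N$. Gronwall's lemma gives $\mathcal N=0$.
\end{proof}

\section{Convergence to limiting theories}\label{limits}

\subsection{The linearised model}
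The linearisation in \cite{DP} is valid when the relative temperature variations and the transformation entropy are small and of the same order $\eps$. Let $W,\y_a,\y_b$ be as in (H1) and (H3). For the remaining data we assume only what is assumed in \cite[Thm.~4.1]{DP}: $\eta_1$ is smooth and
\begin{gather*}
|\eta_1(\F)|\le c(1+|\F|^r),\qquad|\eta_1'(\F)|\le c(1+|\F|^{\tilde r}),\qquad 0\le\tilde r<\tfrac56p,\\
\Theta_0\in L^2(\Omega),\qquad\Theta_B\in H^1(\Omega)\cap L^{p/(p-r)}(\Omega).
\end{gather*}
Let $R_\eps=\log(1/\eps)$, and let $\Theta_0^\eps,\Theta_B^\eps$ be the truncations at $\pm R_\eps$. Set $\eta^\eps(\F)=\zeta(\F/R_\eps)\eta_1(\F)$, with $\zeta$ a smooth cutoff equal to $1$ near zero. The $\eta^\eps$ satisfy the growth conditions above uniformly, and $\eps\|\eta^\eps\|_{C^1}\to0$. For small $\eps$, Theorem \ref{main} gives a weak solution $(\y_\eps,\theta_\eps)$ of \eqref{full} with $W,\eta_1,\theta_0,\theta_B$ replaced by
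\[
W+\eps^{-1}\eta^\eps,\qquad\eps\eta^\eps,\qquad\eps^{-2}(1+\eps\Theta_0^\eps),\qquad\eps^{-2}(1+\eps\Theta_B^\eps).
\]
Define $\Theta_\eps$ by $\theta_\eps=\eps^{-2}(1+\eps\Theta_\eps)$.

\begin{proposition}
Along a subsequence, $\y_\eps\to\y$ as in \eqref{convy} and $\Theta_\eps\rightharpoonup\Theta$ in $L^1(Q_T)$ for every $T$. We have $\Theta\in L^\infty(0,T;L^2)$ and $\Theta-\Theta_B\in L^2(0,T;H^1_D)$. The pair $(\y,\Theta)$ satisfies \eqref{mom} and the linearised energy balance
\begin{equation}\label{lin}
\int_0^\infty\!\!\mint\bigl((\Theta+\eta_1(\nabla\y))\dot\omega-\CC\nabla\Theta\cdot\nabla\omega\bigr)+\mint\bigl(\Theta_0+\eta_1(\nabla\y_a)\bigr)\omega(0)=0
\end{equation}
for all $\omega\in\TT$ vanishing for large $t$.
\end{proposition}

\begin{proof}
Write $\theta_\eps=\eps^{-2}e^{\eps v_\eps}$, $e_\eps=\eps^{-2}(e^{\eps v_\eps}-1-\eps v_\eps)\ge0$ and $s_\eps=v_\eps+\eta^\eps(\nabla\y_\eps)$. For $\vt=\eps^{-2}(1+\eps\varphi)$, inequality \eqref{bal} becomes
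\begin{multline*}
\Bigl[\mint\Bigl(\frac12|\dot\y_\eps|^2+\frac1{2k}|\D\y_\eps|^2+W(\nabla\y_\eps)+e_\eps-\varphi s_\eps\Bigr)\Bigr]_0^t\\
+\int_{Q_t}\bigl(\dot\varphi s_\eps+(1+\eps\varphi)\CC\nabla v_\eps\cdot\nabla v_\eps-\CC\nabla v_\eps\cdot\nabla\varphi\bigr)\le0.
\end{multline*}
The convex conjugate of $e^x-1-x$ is $(1+b)\log(1+b)-b\le b^2$, so $\beta v_\eps\le e_\eps+\beta^2$ whenever $|\beta|\le1/\eps$. Take $\varphi=\Theta_B^\eps$. This inequality and Young's show that $\y_\eps$ is bounded in the spaces of \eqref{convy}, $e_\eps$ in $L^\infty(0,T;L^1)$, and $v_\eps$ in $L^2(0,T;H^1)$. Let $\Theta$ be a weak limit of $v_\eps$. It has trace $\Theta_B$ on $\partial\Omega_D$. Using the same inequality with arbitrary bounded functions $\beta$, we get $\Theta\in L^\infty(0,T;L^2)$.

We have $\Theta_\eps=v_\eps+\eps e_\eps$, and the stress equals $W'-\Theta_\eps(\eta^\eps)'$. Here $\eps e_\eps(\eta^\eps)'\to0$ in $L^1(Q_T)$, $v_\eps\rightharpoonup\Theta$ in $L^2(0,T;L^6)$, and $(\eta^\eps)'(\nabla\y_\eps)\to\eta_1'(\nabla\y)$ in $L^2(0,T;L^{6/5})$. This gives \eqref{mom}.

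Finally take $\varphi=\Theta_B^\eps+\lambda\omega$ with $\lambda\in\R$, which is admissible for small $\eps$, and take $t$ beyond the support of $\omega$. Drop the non-negative term containing $1+\eps\varphi$ and let $\eps\to0$. We find that $\lambda$ times the left-hand side of \eqref{lin} is bounded above independently of $\lambda$. This proves \eqref{lin}.
\end{proof}

\subsection{The limit $k\to\infty$ and separation of phases}\label{stiff}
Let $W=k\phi_2+\bar\phi_1$ and $\eta_1$ have the structure described in Section \ref{prel}. Assume that $\phi_2$ satisfies (H1), that $\bar\phi_1\in C^2$ with $|\bar\phi_1|+|\bar\phi_1'|\le c(1+|\F|^r)$, and that (H2) and (H3) hold. Only the initial deformation depends on $k\ge1$, and it satisfies
\[
\|\y_{a,k}\|_2+k\mint\phi_2(\nabla\y_{a,k})+\frac1k\|\D\y_{a,k}\|_2^2\le c.
\]
In this scaling an interface has energy of order one, and static sequences of bounded energy are known to be strongly compact in the two-well case \cite{CS,DF}. We use the same mechanism at each time.

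\begin{proposition}
Let $(\y_k,\theta_k)$ be weak solutions. Along a subsequence, $\y_k\to\y$ in $C([0,T];W^{1,\bar q})$ for all $\bar q<p$, and $\theta_k\to\theta>0$ in $L^1(Q_T)$, for every $T$. For every $t$ we have $\nabla\y(t)\in SO(3)\cup K$ a.e. The indicator function $\chi$ of $\{\nabla\y\in K\}$ belongs to $C([0,T];L^1)$ and is bounded in $BV_{loc}(\Omega)$ uniformly on $[0,T]$. Inequality \eqref{ent} holds with $u=\log\theta$ and $h=-\alpha\chi/\theta_T$.
\end{proposition}

\begin{proof}
Since $\frac k2\phi_2-c\le W\le2k\phi_2+c$, estimate \eqref{apriori} is uniform in $k$ and bounds $k\mint\phi_2(\nabla\y_k)$. By lower semicontinuity the bounds on $\y_k(t)$ hold for every $t$. A subsequence converges to some $\y$ in $C([0,T];L^2)$.

Let $t_k\to t$ and $\F_k=\nabla\y_k(t_k)$. Then $\F_k\rightharpoonup\nabla\y(t)$ in $L^p$, and any Young measure $\nu_\x$ generated by a subsequence is supported in $SO(3)\cup K$. Given one of the wells, let $f\in C_c^\infty(\R^{3\times3})$ equal $1$ near it and $0$ near the others. Then $|f'|\le c\sqrt{\phi_2}$, so for $\Omega'\Subset\Omega$
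\begin{equation}\label{MM}
\int_{\Omega'}|\nabla f(\F_k)|\le c\Bigl(\mint\phi_2(\F_k)\Bigr)^{1/2}\|\nabla\F_k\|_{L^2(\Omega')}\le c_{T,\Omega'}.
\end{equation}
Hence $f(\F_k)$ is precompact in $L^1$, and almost every $\nu_\x$ is supported in a single well $SO(3)\mathsf U$.

By Zhang's lemma, a gradient Young measure supported in a fixed compact set is generated by uniformly bounded gradients, and therefore commutes with the determinant (see \cite[Section 4]{Mul}). So the barycentre $\mathsf R\mathsf U$ of $\nu_\x$ satisfies $1=\det\mathsf R\le(|\mathsf R|^2/3)^{3/2}$. As $\mathsf R$ is an average of rotations, which have norm $\sqrt3$, strict convexity forces $\nu_\x$ to be a Dirac mass. Thus $\F_k\to\nabla\y(t)$ in $L^{\bar q}$.

This holds for every sequence $t_k\to t$ and along every subsequence. The convergence is therefore uniform in time, and the limit is continuous. The assertions on $\chi$ follow from this and from \eqref{MM}. Finally, Lemma \ref{compact} applies with $h_k=\eta_1(\nabla\y_k)\to-\alpha\chi/\theta_T$, and \eqref{ent} passes to the limit by lower semicontinuity.
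\end{proof}

\begin{remark}
The assertions on $\y$ and $\chi$ use only the energy bound, so they also hold for the linearised solutions of \cite{DP}. For initial data of bounded energy, the Young measure in \cite[Prop.~5.1]{DP} is thus a Dirac mass. In particular the phases are separated, as conjectured there, and no positive volume transforms instantaneously. We make no claim about the other moving mask assumptions.
\end{remark}

\end{document}
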